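\documentclass[aps,prd,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\N{\mathcal{N}}
\def\G{\mathcal{G}}
\def\E{\mathcal{E}}
\def\X{\mathcal{X}}
\def\LL{\mathcal{L}}
\def\sT{\mathsf{T}}
\def\sN{\mathsf{N}}

\begin{document}

\title{Exact local Hamiltonian dynamics from non-local action principles\\ and the limits set by power-law tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite-dimensional Hamiltonian systems perturbed, with coupling $\epsilon$, by an action that is non-local in time. They are known to have a local Hamiltonian description as a formal series in $\epsilon$. We determine what holds at finite $\epsilon$. If the kernels decay exponentially and one explicit inequality holds, the set of all solutions is exactly a Hamiltonian flow on the original phase space, and iterated order reduction converges to it. The required decay rate is sharp. If the unperturbed system is integrable and the kernels have tails $|s|^{-1-\alpha}$, a local Hamiltonian reproduces the velocity of every solution up to $O(\epsilon^{1+\alpha/2}|\ln\epsilon|^{-\alpha})$, and in general no local equation of motion does better. For $\alpha>2$ and analytic non-degenerate systems, we prove that all but a fraction $O(\epsilon^{1/5})$ of phase space is nevertheless filled by quasi-periodic solutions governed by an exact action-angle Hamiltonian. We apply the results to the fourth post-Newtonian tail action for binary systems.
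\end{abstract}

\maketitle

\section{Introduction}

This paper concerns mechanical systems whose action couples the state at different times. A typical equation of motion is
\be
\ddot q(s)=f(q(s))+\epsilon\int_{-\infty}^{\infty}K(s-s')\,g\big(q(s),q(s')\big)\,ds',
\ee
with an even kernel $K$. Such actions remain after a radiative field has been eliminated. In the relativistic two-body problem they appear at the fourth post-Newtonian (4PN) order \cite{DJS14} and in the small mass-ratio expansion \cite{BF,BFH}.

Blanco \cite{Blanco} showed that these systems can be given a local Hamiltonian and symplectic form at every order in $\epsilon$. That construction is formal. It assumes only that the kernels tend to zero at large time separation, and it does not address convergence or compare the result with actual solutions of the integro-differential equation. We make this comparison and find that the outcome depends on how fast the kernels decay.
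\begin{enumerate}
\item For sufficiently fast exponential decay, the local Hamiltonian description is exact at finite coupling. It holds on the whole phase space and accounts for every solution (Theorem \ref{th:exact}).
\item For power-law decay, which is the case met in general relativity, no description of all solutions to all orders is possible in general. For perturbations of integrable systems we find the best attainable accuracy, including its logarithmic factor, and a Hamiltonian that attains it (Theorem \ref{th:tail}).
\item If the kernels have a finite second moment, an exact Hamiltonian description survives on a family of invariant tori of nearly full measure (Theorem \ref{th:kam}).
\end{enumerate}

The plan of the paper is as follows. Section \ref{sec:setup} defines the systems and a measure of their memory. Sections \ref{sec:exact}, \ref{sec:tail} and \ref{sec:kam} each state one of the three results and then derive it. Section \ref{sec:pn} treats the 4PN tail and is not needed elsewhere. Appendix \ref{app:sharp} shows that the decay rate in the first result is sharp.

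We use ideas from the non-local Hamiltonian formalism \cite{LV,BS}, from equations with small delays \cite{Driver,Chicone}, and from Kolmogorov-Arnold-Moser (KAM) theory \cite{SZ,LGJV,Llave}. Appendix \ref{app:rel} explains what is taken from each and what is new.

\section{Non-local action principles and their memory}\label{sec:setup}

Let $\Gamma=\mathbb R^{2d}$, with points $Q=(q,p)$, the Euclidean norm, and the symplectic form $\Omega_0(u,v)=u\cdot\Omega_0v=u_p\cdot v_q-u_q\cdot v_p$. The $q$'s may be angles, in which case all functions are periodic in them. We consider the actions $S=\int L_s\,ds$ of Ref.~\cite{Blanco}, written with a single coupling $0<\epsilon\le1$:
\be
L_s[X]=p_s\cdot\dot q_s-H_0(X_s)-\epsilon\sum_{n=2}^N\frac1n\int_{s_1=s}\G_n(X_{s_1},\dots,X_{s_n};s_1,\dots,s_n).
\ee
Integrals of $\G_n$ run over all of $s_1,\dots,s_n$ except those fixed in the subscript. Each $\G_n$ is measurable in the times, and is invariant under a common time translation and under permutations of the pairs $(X_{s_j},s_j)$. We write $\partial_j$ for its gradient in the $j$th phase space argument.

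We assume that $H_0$ and $\G_n$ are $C^3$ on phase space, and that
\be\label{eq:bounds}
\|\nabla^2H_0\|\le\lambda,\qquad \|\nabla^2\G_n\|\le g_n,\qquad
\|\nabla^kH_0\|\le C\ \ (k=1,3),\qquad \|\nabla^k\G_n\|\le Cg_n\ \ (k=0,1,3).
\ee
Here $\Gamma^n$ carries the norm $\max_j|u_j|$, and the envelopes $g_n(s_1,\dots,s_n)$ have the same invariances as $\G_n$. Throughout, $C$ and $c$ are positive constants, independent of $\epsilon$, that may change from line to line. If (\ref{eq:bounds}) holds only in some region, one can cut the functions off outside it, and our results then apply to the solutions that stay inside.

Let $\ell=\max_js_j-\min_js_j$. The \emph{memory measure} $\mu$ on $[0,\infty)$ is defined by
\be
\int f\,d\mu=\sum_n\int_{s_1=0}g_n\,f(\ell).
\ee
We assume that its total mass $|\mu|$ is finite, and for $\eta>0$ we set
\be
m(\eta)=\int e^{\eta\ell}d\mu,\qquad \kappa(\eta)=\frac{\lambda+\epsilon\, m(\eta)}{\eta}.
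\ee

The equations of motion are
\be\label{eq:eom}
\E_s[X]\equiv\Omega_0\dot X_s-\nabla H_0(X_s)-\epsilon F_s[X]=0,\qquad F_s[X]=\sum_n\int_{s_1=s}\partial_1\G_n .
\ee
We also write them as $\dot X_s=Z_s[X]$. A \emph{solution} is a $C^1$ path that obeys (\ref{eq:eom}) for all real $s$. Since $Z$ is bounded, every solution has bounded velocity. The solutions with $X_0=Q$ are the fixed points of
\be\label{eq:picard}
X\mapsto Q+\int_0^sZ_{s'}[X]\,ds'.
\ee
At least one exists. Indeed, the paths through $Q$ with Lipschitz constant $\sup|Z|$ form a compact convex set for locally uniform convergence, and (\ref{eq:picard}) maps it continuously into itself. The Schauder-Tychonoff theorem gives a fixed point of any such map.

We will use one estimate repeatedly. Let $\phi(s)$ be one of $e^{\eta|s|}$, $e^{\eta s}$, $e^{-\eta s}$, so that $\phi(s')\le e^{\eta|s-s'|}\phi(s)$. By (\ref{eq:bounds}),
\be\label{eq:lip}
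|X_s-Y_s|\le\phi(s)\ \text{ for all } s\quad\Longrightarrow\quad |Z_s[X]-Z_s[Y]|\le\big[\lambda+\epsilon m(\eta)\big]\phi(s).
\ee
The linearization of $Z$ obeys the same bound, and the term $\lambda$ is absent at any time where $X_s=Y_s$. We write $\|u\|_\eta=\sup_se^{-\eta|s|}|u_s|$.

\subsection{Iterated order reduction}

Let $X^W_s(Q)$ be the flow of a vector field $W$. The successive local approximations of Ref.~\cite{Blanco} are
\be\label{eq:iter}
V^{(0)}=\Omega_0^{-1}\nabla H_0,\qquad V^{(\N)}=\mathcal TV^{(\N-1)},\qquad (\mathcal TW)(Q)=Z_0[X^W(Q)].
\ee
We do not expand these vector fields in $\epsilon$.

\section{Exact local Hamiltonian description}\label{sec:exact}

Let $\chi_s=\frac12[\mathrm{sgn}(s_1-s)-\mathrm{sgn}(s_2-s)]$. For a path $X$ and variations $u,v$ of it, we define a symplectic potential, a two-form and an energy:
\begin{subequations}
\begin{align}
\Theta_s[u]&=p_s\cdot (u_s)_q-\epsilon\sum_n\frac{n-1}{n}\int\chi_s\,\partial_1\G_n\cdot u_{s_1},\\
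\varpi_s(u,v)&=\Omega_0(u_s,v_s)+\epsilon\sum_n(n-1)\int\chi_s\,\partial_1\partial_2\G_n(u_{s_1},v_{s_2}),\label{eq:varpi}\\
E_s&=\Theta_s[\dot X]-L_s .
\end{align}
\end{subequations}

\begin{theorem}\label{th:exact}
Suppose that for some $\eta>0$
\be\label{eq:cond}
\lambda+\epsilon\,m(\eta)<\eta .
\ee
\begin{enumerate}
\item[(a)] For each $Q\in\Gamma$ there is exactly one solution $X_s(Q)$ with $X_0(Q)=Q$. These solutions form the flow of a $C^1$ vector field $V$.
\item[(b)] Order reduction converges: $\sup|V^{(\N)}-V|\le\epsilon\sup|F|\,[\epsilon m(\eta)/\eta]^{\N}$.
\item[(c)] Let $U_s=\partial X_s/\partial Q$ and define, on the path $X(Q)$,
\be\label{eq:HO}
H(Q)=E_0=H_0(Q)+\epsilon\sum_n\frac1n\left[\int_{s_1=0}\G_n-(n-1)\int\chi_0\,\partial_1\G_n\cdot\dot X_{s_1}\right],\qquad
\Omega(u_0,v_0)=\varpi_0(Uu_0,Uv_0).
\ee
Then $H$ is $C^1$. The two-form $\Omega$ is continuous, exact in the sense of distributions, and everywhere non-degenerate. Hamilton's equations $\Omega_{AB}V^B=\partial_AH$ hold exactly.
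\item[(d)] Let $k\geq2$. If the bounds (\ref{eq:bounds}) extend to derivatives of order $k+1$ and $\epsilon m(k\eta)<\eta$, then $V$ and $H$ are $C^{k-1}$ and $\Omega$ is $C^{k-2}$.
\end{enumerate}
\end{theorem}

Condition (\ref{eq:cond}) holds for small $\epsilon$ as soon as $m(\eta)$ is finite for some $\eta>\lambda$. The unperturbed motion may be chaotic. For decay rates below $\lambda$, part (a) can fail at arbitrarily small $\epsilon$ (appendix \ref{app:sharp}).

\subsection{Construction of the flow}

By (\ref{eq:lip}), the map (\ref{eq:picard}) is a contraction in $\|\cdot\|_\eta$ with constant $\kappa(\eta)<1$. Every solution grows at most linearly and so has finite norm. Hence the solution through $Q$ is unique. Invariance under time translations then gives $X_s(X_{s'}(Q))=X_{s+s'}(Q)$, and we set $V=\dot X_0$.

Since $m$ is non-decreasing, (\ref{eq:cond}) persists when $\eta$ is lowered slightly. Fix $\eta_1<\eta_2<\eta$ for which it holds, with $\eta_2=(1+\beta)\eta_1$ and $0<\beta\le1$. The contraction property gives $\|w\|_{\eta_1}\le C|u_0|$ for $w=X(Q+u_0)-X(Q)$. It also gives a solution $Uu_0$ of the linearized equation with initial value $u_0$ and $\|Uu_0\|_{\eta_1}\le C|u_0|$, unique among those of finite $\eta_2$-norm.

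A function with bounded first and second derivatives has a first-order Taylor remainder of at most $C\min(|x|,|x|^2)\le C|x|^{1+\beta}$. Therefore $w-Uu_0$ obeys the linearized equation with zero initial value and a source bounded by $C|u_0|^{1+\beta}e^{\eta_2|s|}$. It follows that
\be
\|w-Uu_0\|_{\eta_2}+\|\dot w-\dot Uu_0\|_{\eta_2}\le C|u_0|^{1+\beta}.
\ee
This holds uniformly in $Q$, so $Q\mapsto(X,\dot X)$ is $C^1$ in the $\eta_2$-norm. This proves (a).

For (b), let $W$ have Lipschitz constant at most $\eta$. Its trajectories separate at most as $e^{\eta|s|}$, so by (\ref{eq:lip}) $\mathcal TW$ has Lipschitz constant at most $\lambda+\epsilon m(\eta)<\eta$. Thus all $V^{(\N)}$ have Lipschitz constant at most $\eta$. Gronwall's inequality gives $|X^W_s(Q)-X_s(Q)|\le\eta^{-1}e^{\eta|s|}\sup|W-V|$. The two paths agree at $s=0$, so
\be
\sup|\mathcal TW-V|\le\frac{\epsilon m(\eta)}{\eta}\sup|W-V|.
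\ee
Together with $|V^{(0)}-V|\le\epsilon\sup|F|$, this proves (b).

\subsection{Derivation of the Hamiltonian structure}

We write $\delta_u$ for the derivative with respect to the path in the direction $u$, with any other variation held fixed.

\begin{lemma}\label{lem}
Let $X$ be a $C^1$ path with bounded velocity, not necessarily a solution. Let $u,v,\dot u,\dot v$ be $O(e^{\eta'|s|})$, where $\eta'\ge0$ and $\int(1+\ell)e^{\eta'\ell}d\mu<\infty$. Then
\begin{subequations}
\begin{align}
\delta_uL_s&=u_s\cdot\E_s+\frac{d}{ds}\Theta_s[u],\label{eq:id1}\\
\frac{d}{ds}\varpi_s(u,v)&=u_s\cdot\delta_v\E_s-v_s\cdot\delta_u\E_s,\label{eq:id2}\\
\delta_uE_s&=\varpi_s(u,\dot X)-u_s\cdot\E_s.\label{eq:id3}
\end{align}
If one of $u,v$ is bounded, or if $\mu$ has compact support, then also, with no condition on $\dot u,\dot v$,
\be\label{eq:id4}
\varpi_s(u,v)=\delta_u\Theta_s[v]-\delta_v\Theta_s[u].
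\ee
\end{subequations}
\end{lemma}

\begin{proof}
The factor $\chi_s$ vanishes unless $s$ lies between $s_1$ and $s_2$. At fixed time differences, this restricts the remaining integration to an interval of length at most $\ell$. It also gives $|s_1-s|+|s_2-s|\le\ell$ and $|s_j-s|\le\ell$ for all $j$. All integrals below are therefore dominated by a multiple of $\int(1+\ell)e^{\eta'\ell}d\mu$.

We have $d\chi_s/ds=\delta(s_2-s)-\delta(s_1-s)$. Exchanging the labels $1$ and $2$ in the first term gives
\begin{align*}
\frac{d\Theta_s[u]}{ds}&=\frac{d}{ds}(p\cdot u_q)+\epsilon\sum_n\frac{n-1}{n}\int_{s_1=s}\big(\partial_1\G_n\cdot u_s-\partial_2\G_n\cdot u_{s_2}\big),\\
\delta_uL_s&=\frac{d}{ds}(p\cdot u_q)+u\cdot(\Omega_0\dot X-\nabla H_0)-\epsilon\sum_n\frac1n\int_{s_1=s}\big(\partial_1\G_n\cdot u_s+(n-1)\partial_2\G_n\cdot u_{s_2}\big).
\end{align*}
Their difference is (\ref{eq:id1}). In the same way,
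\[
\frac{d\varpi_s}{ds}=\Omega_0(u,\dot v)-\epsilon\sum_n(n-1)\int_{s_1=s}\partial_1\partial_2\G_n(u_s,v_{s_2})-(u\leftrightarrow v).
\]
This is (\ref{eq:id2}), because the terms with $\nabla^2H_0$ and $\partial_1\partial_1\G_n$ are symmetric in $u,v$ and cancel.

For (\ref{eq:id4}), put $h_j=\frac12\mathrm{sgn}(s_j-s)$ and $\bar h=\frac1n\sum_jh_j$. By permutation symmetry we may replace $\frac{n-1}{n}\chi_s$ in $\Theta_s$ by $h_1-\bar h$. The non-local part of the right side of (\ref{eq:id4}) is then
\[
\epsilon\sum_n\sum_{j=2}^n\int(h_1-\bar h)\big[\partial_1\partial_j\G_n(u_{s_1},v_{s_j})-\partial_1\partial_j\G_n(v_{s_1},u_{s_j})\big].
\]
The bracket is odd under $1\leftrightarrow j$, so $h_1-\bar h$ may be replaced by $(h_1-h_j)/2$. The two terms of the bracket then contribute equally, as do all values of $j$, and we obtain (\ref{eq:varpi}).

Finally, $\delta_uE_s=\delta_u\Theta_s[\dot X]+\Theta_s[\dot u]-\delta_uL_s$, while translation invariance gives $d\Theta_s[u]/ds=\delta_{\dot X}\Theta_s[u]+\Theta_s[\dot u]$. Inserting (\ref{eq:id1}) and (\ref{eq:id4}) yields (\ref{eq:id3}).
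\end{proof}

The lemma applies to the flow with $\eta'=\eta_2$. By dominated convergence $H$ is $C^1$ and $\Omega$ is continuous. Equation (\ref{eq:id3}) with $u=Uu_0$ and $\dot X=UV$ reads $dH(u_0)=\Omega(u_0,V)$, which is Hamilton's equation.

Next let $\vartheta(u_0)=\Theta_0[Uu_0]$. If we restrict the integrals to $\ell\le R$ and mollify the family $X(Q)$ in $Q$, then (\ref{eq:id4}) says that $\Omega=d\vartheta$. Both forms converge locally uniformly when we remove the mollifier and let $R\to\infty$. Hence $\Omega=d\vartheta$ as distributions.

To show that $\Omega$ is non-degenerate with no further restriction on $\epsilon$, we use Peierls' construction \cite{Peierls,BEFK}. Given $\xi\in\mathbb R^{2d}$, consider
\be
v^+_s=\xi\,1_{s>0}+\int_{-\infty}^s\delta_{v^+}Z_{s'}\,ds',\qquad
v^-_s=-\xi\,1_{s\le0}-\int_s^{\infty}\delta_{v^-}Z_{s'}\,ds'.
\ee
By (\ref{eq:lip}) with $\phi=e^{\pm\eta_2s}$, the right sides are contractions, so there are solutions $v^\pm=O(e^{\pm\eta_2s})$. Both obey the linearized equation for $s\ne0$ and jump by $\xi$ at $s=0$. Their difference has no jump and has finite $\eta_2$-norm, so $v^+-v^-=Uv_0$ for some $v_0$.

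Let $u=Uu_0$. By (\ref{eq:id2}), $\varpi_s(u,v^\pm)$ is constant on each half-line. Its non-local part is continuous in $s$, so it jumps by $\Omega_0(u_0,\xi)$ at $s=0$. Moreover
\be
|\varpi_s(u,v^\pm)|\le Ce^{\eta_1|s|\pm\eta_2s}\longrightarrow0\qquad\text{as } s\to\mp\infty.
\ee
For $s>0$ we therefore have $\varpi_s(u,v^+)=\Omega_0(u_0,\xi)$ and $\varpi_s(u,v^-)=0$. Subtracting gives $\Omega(u_0,v_0)=\Omega_0(u_0,\xi)$ for every $u_0$. Since $\xi$ is arbitrary, $\Omega$ is non-degenerate. This proves (c).

For (d), let $W$ be one of the iterates and let $b_j=\sup\|\nabla^jW\|$, with $2\le j\le k$. Differentiating its flow $j$ times and using Gronwall's inequality gives $\|\nabla^jX^W_s\|\le\eta^{-1}(b_j+C_j)e^{j\eta|s|}$, where $C_j$ depends only on the lower $b_i$. Hence
\be
\sup\|\nabla^j\mathcal TW\|\le\frac{\epsilon m(k\eta)}{\eta}\,b_j+C_j',
\ee
with $C_j'$ again independent of $b_j$. By induction on $j$, the iterates are bounded in $C^k$. Their uniform limit $V$ is then $C^{k-1}$, and $\nabla^jX_s$ and $\nabla^j\dot X_s$ are $O(e^{j\eta|s|})$ for $1\le j<k$. Differentiating (\ref{eq:HO}) under the integral signs completes the proof.

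\section{The best local Hamiltonian for power-law tails}\label{sec:tail}

We now suppose only that
\be\label{eq:tail}
\mu(\ell>T)\le CT^{-\alpha}
\ee
for some $\alpha>0$, as is the case for a two-point function that falls off as $|s_1-s_2|^{-1-\alpha}$. We take the unperturbed system to be integrable, with $H_0=h(p)$, and define
\be
\Delta(\epsilon)=\epsilon^{1+\alpha/2}\,|\ln\epsilon|^{-\alpha}.
\ee

\begin{theorem}\label{th:tail}
(a) For all small $\epsilon$ there is a Hamiltonian system $(\Omega,H)$ on $\Gamma$, in the sense of Theorem \ref{th:exact}(c), whose vector field $V$ satisfies
\be\label{eq:upper}
|\dot X_s-V(X_s)|\le C\Delta(\epsilon)
\ee
for every solution $X$ of (\ref{eq:eom}) and every $s$. Conversely, every trajectory of $V$ has $|\E_s|\le C\Delta(\epsilon)$. If the bounds (\ref{eq:bounds}) extend to all derivatives, the system can be chosen with any finite degree of smoothness.

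(b) For every $\alpha>0$ there is such a non-local system, smooth on phase space and with one angle, that has the following property. For all small $\epsilon$, two of its solutions pass through the same point with velocities that differ by at least $c\Delta(\epsilon)$. Hence no vector field, Hamiltonian or not, improves on the order of (\ref{eq:upper}).
\end{theorem}

The example in (b) satisfies the fall-off condition of Ref.~\cite{Blanco}. That condition therefore does not ensure that a local flow describes all solutions up to $O(\epsilon^{\N+1})$ once $\N>\alpha/2$. The size of $\Delta$ has a simple interpretation. At a resonance, the perturbation creates unstable orbits with growth rate $\sqrt\epsilon$. Small differences become of order one after a time $T\sim\epsilon^{-1/2}|\ln\epsilon|$, and $\Delta\sim\epsilon T^{-\alpha}$ is the force exerted by the path beyond that time.

\subsection{Derivation of the upper bound}

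Fix an integer $k\ge1$ and set
\be
\eta=2\big(\lambda+e|\mu|+1\big)\sqrt\epsilon,\qquad T=\frac{\alpha|\ln\epsilon|}{4k\eta}.
\ee
Truncate the action by multiplying each $\G_n$ by $1_{\ell\le T}$, which preserves its symmetries. Denote the truncated quantities by $m_T$ and $Z^T$. Splitting the integral at $\ell=1/(k\eta)$ and using (\ref{eq:tail}), we find for small $\epsilon$
\be\label{eq:mT}
m_T(\eta)\le m_T(k\eta)\le e|\mu|+C\epsilon^{-\alpha/4}(k\eta)^\alpha\le e|\mu|+1 .
\ee

Now make the canonical rescaling $\hat q=\epsilon^{1/4}q$, $\hat p=\epsilon^{-1/4}p$. Since $H_0$ depends only on $p$, this replaces $\lambda$ by $\sqrt\epsilon\,\lambda$. It replaces $g_n$ by at most $g_n/\sqrt\epsilon$. In the new variables,
\be
\kappa(\eta)\le\frac{\sqrt\epsilon\,[\lambda+m_T(k\eta)]}{\eta}\le\frac12 .
\ee
So Theorem \ref{th:exact} applies to the truncated action, including part (d) when the data are smooth. We take its $\Omega$, $H$ and $V$.

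The discarded force is at most $C\epsilon\,\mu(\ell>T)\le C\Delta$ on any path, which gives the converse statement. Now let $X$ solve the full equation, and let $Y$ be the trajectory of $V$ with $Y_0=X_0$. The rescaling and its inverse each stretch lengths by at most $\epsilon^{-1/4}$. The contraction estimate gives
\be
\|\hat X-\hat Y\|_\eta\le\tfrac12\|\hat X-\hat Y\|_\eta+C\epsilon^{-1/4}\Delta/\eta ,
\ee
so $\|X-Y\|_\eta\le C\Delta/\epsilon$ in the original variables. By (\ref{eq:lip}) and (\ref{eq:mT}),
\be
|\dot X_0-V(X_0)|\le|Z_0^T[X]-Z_0^T[Y]|+C\Delta\le\epsilon\, m_T(\eta)\|X-Y\|_\eta+C\Delta\le C\Delta .
\ee
Translation invariance gives (\ref{eq:upper}) at every $s$.

\subsection{Derivation of the lower bound}\label{sec:lower}

Let $d=1$. Let $h$ be smooth and even, with $0\le h''\le1$, with $h'(p)=p$ for $|p|\le2$, and with $h'$ constant for large $p$. Choose smooth $2\pi$-periodic functions $a\geq0$ and $b$. We take $a$ supported in $|q-\pi|\le1$, with $a=1$ for $|q-\pi|\le\frac12$. We take $b$ supported in $|q|\le1$, with $b=q$ for $|q|\le\frac12$. Put
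\be
\G_2=K(s_1-s_2)\Big[\tfrac12\cos^2q_1+\tfrac12\cos^2q_2-a(q_1)b(q_2)-b(q_1)a(q_2)\Big],\qquad K(s)=\frac{\alpha}{2}(1+|s|)^{-1-\alpha}.
\ee
Note that $\int K=1$. In terms of $t=\sqrt\epsilon\,s$, $P=p/\sqrt\epsilon$ and $\Lambda=\frac\alpha2|\ln\epsilon|$, the equations of motion are
\be\label{eq:ex}
q'=\epsilon^{-1/2}h'(\sqrt\epsilon P),\qquad P'=\sin q\cos q+f,
\ee
where, with $*$ denoting convolution in $t$,
\be\label{eq:f}
f[q]=a'(q)\,K_\epsilon*b(q)+b'(q)\,K_\epsilon*a(q),\qquad K_\epsilon(t)=\frac\alpha2e^{-\Lambda}(\sqrt\epsilon+|t|)^{-1-\alpha}.
\ee
One solution is $q=P=0$. We construct a second one through the same point.

Let $C_0=1+\sup|a'|\sup|b|+\sup|b'|\sup|a|$. Let $\Sigma$ be the set of even $C^1$ functions with $q(0)=0$ whose derivative has Lipschitz constant at most $C_0$, and which satisfy
\be
|q'|\le2\ \text{ on }[0,\tfrac65\Lambda],\qquad |q|\le\tfrac12\ \text{ on }[0,\tfrac12\Lambda],\qquad |q-\pi|\le\tfrac12\ \text{ on }[\tfrac{11}{10}\Lambda,\tfrac65\Lambda].
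\ee
For large $\Lambda$ this set is non-empty, convex, and compact for locally uniform $C^1$ convergence.

Let $q\in\Sigma$. The supports of $a$ and $b$ are more than a unit distance apart. So for $t\in[0,\frac65\Lambda]$, only times with $|t'-t|\ge c$ contribute to (\ref{eq:f}). For $t\in[0,\frac12\Lambda]$ we have $f=K_\epsilon*a(q)$, which is at least the contribution of $[\frac{11}{10}\Lambda,\frac65\Lambda]$. Hence
\be\label{eq:fb}
|f|\le Ce^{-\Lambda}\ \text{ on }[0,\tfrac65\Lambda],\qquad f\ge c\,e^{-\Lambda}\Lambda^{-\alpha}\ \text{ on }[0,\tfrac12\Lambda].
\ee

Let $(\tilde q,\tilde P)$ solve the ordinary differential equation (\ref{eq:ex}) with this fixed $f$ and zero initial data. We claim that $\tilde q\in\Sigma$. It is even and $|\tilde q''|\le C_0$. On $[0,\frac65\Lambda]$ we have $\sqrt\epsilon|\tilde P|\le2$, so there $\tilde q''=\sin\tilde q\cos\tilde q+f$.

On $[0,\frac12\Lambda]$, comparison with the linear equation gives $|\tilde q|\le Ce^{-\Lambda}\cosh t\le Ce^{-\Lambda/2}$. Therefore
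\[
\tilde q(t)=\int_0^t\sinh(t-t')\big[f(t')+O(e^{-3\Lambda/2})\big]dt',
\]
and (\ref{eq:fb}) gives $c\Lambda^{-\alpha}e^{-\Lambda/2}\le\tilde q(\Lambda/2)\le Ce^{-\Lambda/2}$.

For later times we use $y=\ln\tan(\tilde q/2)$ and $z=\tilde q'-\sin\tilde q$. They obey
\be
y'=1+z\cosh y,\qquad z'=-z\cos\tilde q+f,\qquad y(\Lambda/2)=-\Lambda/2+O(\ln\Lambda),\qquad z(0)=0 .
\ee
Consider the largest interval $[\frac12\Lambda,t_1]\subset[\frac12\Lambda,\frac65\Lambda]$ on which $|y-(t-\Lambda)|\le\Lambda/20$. Up to $t=\frac{19}{20}\Lambda$ we have $\cos\tilde q\ge0$, so $|z|\le C\Lambda e^{-\Lambda}$, while $\cosh y\le e^{11\Lambda/20}$. After that time, $|z|\le C\Lambda e^{-3\Lambda/4}$ and $\cosh y\le e^{\Lambda/4}$. In both cases $|y'-1|\le C\Lambda e^{-9\Lambda/20}$. Thus $y=t-\Lambda+O(\ln\Lambda)$, which forces $t_1=\frac65\Lambda$. In particular $|\tilde q'|\le1+|z|\le2$ on $[0,\frac65\Lambda]$. On $[\frac{11}{10}\Lambda,\frac65\Lambda]$ we have $y\ge\Lambda/20$, so $\tilde q$ is close to $\pi$. This proves the claim.

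The map $q\mapsto\tilde q$ is continuous by dominated convergence, so it has a fixed point by the Schauder-Tychonoff theorem. This is a solution with $q(0)=p(0)=0$ and
\be
\dot p(0)=\epsilon f(0)\ge c\,\epsilon\, e^{-\Lambda}\Lambda^{-\alpha}\ge c\,\Delta(\epsilon),
\ee
which proves (b).

\section{Exact action-angle formulation for power-law tails}\label{sec:kam}

The obstruction just found sits at a resonance. We now show that an exact description exists away from resonances. Let $q\in\mathbb T^d$ and $H_0=h(p)$. Let $B$ be a closed ball of frequencies near which $\nabla h$ has an analytic inverse $p(\omega)$, and put $\mathcal U=\mathbb T^d\times p(B)$. We assume that $h$ and $\G_n$ extend holomorphically to a fixed complex neighborhood of $\mathcal U$ in each phase space argument, that (\ref{eq:bounds}) holds there, and that
\be\label{eq:mom}
\int\ell^2d\mu<\infty .
\ee
The last condition follows from (\ref{eq:tail}) when $\alpha>2$. For $0<\gamma\le1$, let $B_\gamma$ be the set of $\omega\in B$ with $|k\cdot\omega|\ge\gamma|k|^{-d}$ for all non-zero $k\in\mathbb Z^d$. Angle brackets denote the average over $\theta\in\mathbb T^d$. Constants in this section are independent of $\gamma$ and $\omega$.

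\begin{theorem}\label{th:kam}
There is $c_0>0$ such that the following holds for $\epsilon<c_0\gamma^4$.
\begin{enumerate}
\item[(a)] For each $\omega\in B_\gamma$ there is an analytic torus $\X_\omega(\theta)$ such that $X_s=\X_\omega(\theta+\omega s)$ solves (\ref{eq:eom}) for every $\theta$. Its power series in $\epsilon$ at fixed $\omega$ converges.
\item[(b)] The tori are disjoint and cover $\mathcal U$ except for a volume $O(\gamma+\epsilon\gamma^{-4})$. This is $O(\epsilon^{1/5})$ for $\gamma=\epsilon^{1/5}$.
\item[(c)] On each torus $\varpi_0$ vanishes and the energy $E$ is constant. The actions $J_j=\langle\Theta_0[\partial\X_\omega/\partial\theta_j]\rangle$ and the angles $\theta$ are bi-Lipschitz coordinates on the union of the tori. There is a function $\mathcal H(J)$ on $\mathbb R^d$, with Lipschitz gradient, such that on this union
\be
E=\mathcal H(J),\qquad \dot\theta=\omega=\frac{\partial\mathcal H}{\partial J},\qquad \dot J=0 .
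\ee
\end{enumerate}
\end{theorem}

Unlike Theorem \ref{th:exact}, this does not assert that no other solution passes through the same points. The proof is a Newton iteration for the torus. Long tails do no harm here because a time shift acts on a torus as a rigid rotation, which preserves all the norms we use.

\subsection{The linearized equation}

Fix $\omega\in B_\gamma$ and write $\X(\theta)=(\theta,p(\omega))+y(\theta)$, with $y$ periodic and $\langle y_q\rangle=0$. Every functional of the path $\X(\theta+\omega s)$, evaluated at $s=0$, becomes a function of $\theta$, and $d/ds$ becomes $D=\omega\cdot\partial_\theta$. We must solve $\E(\theta)=0$. At $y=0$ we have $\E=O(\epsilon)$.

Let $|\cdot|_\rho$ be the supremum norm on $|\mathrm{Im}\,\theta|<\rho$, where $\rho\le\rho_0$ and $\rho_0$ is a small constant. For $f$ of zero mean, the Fourier series gives the usual small divisor estimate
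\be\label{eq:sd}
|D^{-1}f|_{\rho'}\le C\gamma^{-1}(\rho-\rho')^{-\nu}|f|_\rho .
\ee
The exponent $\nu$ depends only on $d$ and may increase from line to line. We consider tori with $|y|_\rho+|\partial_\theta y|_\rho\le r$, where $r$ is a small constant.

Let $\LL u=\delta_u\E$, and let $\sT=\partial_\theta\X$, a $2d\times d$ matrix with columns $\sT_j$. Lemma \ref{lem} applies with $\eta'=0$. Averaging (\ref{eq:id2}) shows that $\LL$ is symmetric for the pairing $\langle u\cdot v\rangle$. Differentiating $\E$ in $\theta$, and averaging (\ref{eq:id1}) with $u=\sT_j$, we obtain
\be\label{eq:sym}
\LL\sT_j=\partial_{\theta_j}\E,\qquad\langle\sT^\top\E\rangle=0 .
\ee
Define $\mathsf W_{ij}=\varpi_0(\sT_i,\sT_j)$. By (\ref{eq:id4}) it equals $\partial_{\theta_i}(\Theta_0[\sT_j])-\partial_{\theta_j}(\Theta_0[\sT_i])$, so it has zero mean. By (\ref{eq:id2}), $D\mathsf W_{ij}=\sT_i\cdot\partial_{\theta_j}\E-\sT_j\cdot\partial_{\theta_i}\E$. Therefore
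\be\label{eq:W}
|\mathsf W|_{\rho'}\le C\gamma^{-1}(\rho-\rho')^{-\nu}|\E|_\rho .
\ee

Explicitly, the linearized operator is
\be
\LL u=\Omega_0Du-\mathsf Au-\epsilon\int d\sigma\,\mathsf B_\sigma(\theta)\,u(\theta+\omega\sigma),\qquad
\mathsf B_\sigma=\sum_n(n-1)\int_{s_1=0,\,s_2=\sigma}\partial_1\partial_2\G_n ,
\ee
where $\mathsf A(\theta)=\nabla^2H_0(\X)+O(\epsilon)$ is a matrix. By (\ref{eq:mom}), $\int(1+\sigma^2)|\mathsf B_\sigma|_\rho\,d\sigma\le C$. For a tangential variation $\sT a$, write $\dot a=Da$ and use $a(\theta+\omega\sigma)-a(\theta)=\int_0^\sigma\dot a(\theta+\omega t)dt$. With (\ref{eq:sym}) this gives
\be\label{eq:LT}
\LL(\sT a)=(\partial_\theta\E)a+\mathcal M\dot a,\qquad
\mathcal M\dot a=\Omega_0\sT\dot a-\epsilon\int d\sigma\int_0^\sigma dt\,\mathsf B_\sigma(\theta)\sT(\theta+\omega\sigma)\,\dot a(\theta+\omega t).
\ee

The key step is that the tangential part of $\mathcal M$ is a total time derivative, up to the small matrix $\mathsf W$. Put $\mathsf C_\sigma(\theta)=\sT(\theta)^\top\mathsf B_\sigma(\theta)\sT(\theta+\omega\sigma)$. Setting $s_1=-t$ and $s_2=\sigma-t$ in (\ref{eq:varpi}) gives
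\[
\mathsf W=\sT^\top\Omega_0\sT-\epsilon\int d\sigma\int_0^\sigma dt\,\mathsf C_\sigma(\theta-\omega t).
\]
It follows that
\be\label{eq:key}
\sT^\top\mathcal M\dot a=\mathsf W\dot a+D(\mathcal R\dot a),\qquad
\mathcal R\dot a=-\epsilon\int d\sigma\int_0^\sigma dt\int_0^tdt'\,\mathsf C_\sigma\big(\theta+\omega(t'-t)\big)\,\dot a(\theta+\omega t'),
\ee
because $D$ acts on the last integrand as $d/dt'$. By (\ref{eq:mom}), $\mathcal R$ has operator norm $O(\epsilon)$ in $|\cdot|_\rho$.

Let $\mathsf M=1+\partial_\theta y_q$ be the $q$ block of $\sT$. Complete $\sT$ to a frame with the matrix $\sN$ whose $q$ block is zero and whose $p$ block is $(\mathsf M^\top)^{-1}$. Then $\sN^\top\Omega_0\sT=1$, and $\sN^\top\Omega_0D(\sN b)=0$ for any $b$. So the operators
\be
\mathcal Y=\sN^\top\mathcal M=1+O(\epsilon),\qquad \mathcal S=-\sN^\top\LL\sN=h''(p(\omega))+O(r+\epsilon)
\ee
are bounded in $|\cdot|_\rho$. The transpose $\mathcal Y^\dagger$ for the pairing is an integral of shifts of the same kind, and is also $1+O(\epsilon)$. For $u=\sT a+\sN b$, equations (\ref{eq:LT}) and (\ref{eq:key}) and the symmetry of $\LL$ give
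\begin{subequations}\label{eq:block}
\begin{align}
\sN^\top\LL u&=\mathcal Y\dot a-\mathcal Sb+\big\{\sN^\top(\partial_\theta\E)a\big\},\\
\sT^\top\LL u&=D(\mathcal R\dot a-\mathcal Y^\dagger b)+\big\{\mathsf W\dot a+\sT^\top(\partial_\theta\E)a+(\partial_\theta\E)^\top\sN b\big\}.
\end{align}
\end{subequations}
Let $\LL_0$ be the operator obtained by dropping the braces. By (\ref{eq:W}), $\LL_0=\LL$ when $\E=0$.

If $\langle\sT^\top f\rangle=0$, the equation $\LL_0u=f$ is equivalent to
\be
\mathcal Y\dot a-\mathcal Sb=f_1\equiv\sN^\top f,\qquad \mathcal R\dot a-\mathcal Y^\dagger b-b_0=f_2\equiv D^{-1}\sT^\top f .
\ee
The unknowns are a function $\dot a$ of zero mean, a function $b$ and a constant $b_0$. At $r=\epsilon=0$ the unique solution, for arbitrary $f_1,f_2$, is
\[
b_0=(h'')^{-1}\langle f_1\rangle-\langle f_2\rangle,\qquad b=-f_2-b_0,\qquad \dot a=f_1+h''b .
\]
By a Neumann series the system remains uniquely and boundedly solvable for small $r$ and $\epsilon$. We then recover $a=D^{-1}\dot a+a_0$. Since $\langle\mathsf M\rangle=1$, the constant $a_0$ is fixed by $\langle u_q\rangle=\langle\mathsf Ma\rangle=0$. Thus $\LL_0u=f$ has a unique solution with $\langle u_q\rangle=0$, and two uses of (\ref{eq:sd}) give
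\be\label{eq:inv}
|u|_{\rho'}+|\partial_\theta u|_{\rho'}\le C\gamma^{-2}(\rho-\rho')^{-\nu}|f|_\rho .
\ee

\subsection{Construction of the tori}

By (\ref{eq:sym}) we may solve $\LL_0u=-\E$. After replacing $y$ by $y+u$, the new error is $(\LL-\LL_0)u+O(|u|^2)$. Equations (\ref{eq:W}), (\ref{eq:block}) and (\ref{eq:inv}) bound it by
\be
|\E_{\rm new}|_{\rho'}\le C\gamma^{-4}(\rho-\rho')^{-\nu}|\E|_\rho^2 .
\ee
Start from $y=0$ and take $\rho_{k+1}=\rho_k-2^{-k-2}\rho_0$. For a suitable constant $C_1$, the numbers $x_k=C_1\gamma^{-4}2^{\nu k}|\E_k|_{\rho_k}$ obey $x_{k+1}\le x_k^2$, and $x_0\le C\epsilon\gamma^{-4}\le\frac12$ if $c_0$ is small. By (\ref{eq:inv}), the corrections add up to at most $C\gamma^2\sum_kx_k\le C\epsilon\gamma^{-2}<r$. So the iteration never leaves the allowed set, and it converges to a solution $y_\omega$ with
\be\label{eq:y}
|y_\omega|_{\rho_0/2}+|\partial_\theta y_\omega|_{\rho_0/2}\le C\epsilon\gamma^{-2}.
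\ee
Every step is holomorphic in $\epsilon$ and real for real $\epsilon$, and the estimates are uniform on the complex disc $|\epsilon|<c_0\gamma^4$. The limit is therefore holomorphic on that disc, which proves (a).

We next compare two frequencies $\omega,\omega'\in B_\gamma$. We have
\[
\E=\Omega_0Dy-\big[\nabla H_0(p(\omega)+y_p)-\nabla H_0(p(\omega))\big]-\epsilon F .
\]
At fixed $y=y_{\omega'}$ this is Lipschitz in $\omega$ with constant $C\epsilon\gamma^{-2}$, by (\ref{eq:y}) and the finiteness of $\int\ell\,d\mu$, and it vanishes at $\omega=\omega'$. Let $w=y_{\omega'}-y_\omega$. Expanding around the solution $y_\omega$, where $\LL=\LL_0$, and using (\ref{eq:inv}), we find
\be
|w|_{\rho_0/6}\le C\gamma^{-2}\big(\epsilon\gamma^{-2}|\omega'-\omega|+|w|_{\rho_0/3}^2\big).
\ee
The three-lines theorem gives $|w|_{\rho_0/3}^2\le|w|_{\rho_0/6}|w|_{\rho_0/2}\le C\epsilon\gamma^{-2}|w|_{\rho_0/6}$. For small $c_0$ this term can be absorbed on the left, so
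\be\label{eq:lipw}
|y_{\omega'}-y_\omega|_{\rho_0/6}\le C\epsilon\gamma^{-4}|\omega'-\omega| .
\ee

The map $(\theta,p(\omega))\mapsto\X_\omega(\theta)$ thus differs from the identity by a map of size $O(\epsilon\gamma^{-2})$ and Lipschitz constant $O(\epsilon\gamma^{-4})$. It is bi-Lipschitz and changes volumes by a factor $1+O(\epsilon\gamma^{-4})$. The volume of $B\setminus B_\gamma$ is at most $C\gamma\sum_{k\neq0}|k|^{-d-1}=O(\gamma)$. This proves (b).

\subsection{Derivation of the action-angle Hamiltonian}

On each torus $\mathsf W=0$ by (\ref{eq:W}). Equation (\ref{eq:id3}) then gives $\partial_\theta E=\mathsf W\omega=0$.

Consider the averaged Lagrangian $\mathcal A(\omega,\X)=\langle L_0\rangle$, as in Percival's variational principle \cite{Percival}. By (\ref{eq:id1}) it is stationary in $\X$ at $\X_\omega$. At fixed $\X$,
\be
\frac{\partial\mathcal A}{\partial\omega_j}=\langle p\cdot\partial_{\theta_j}q\rangle-\epsilon\sum_n\frac{n-1}{n}\int_{s_2=0}s_1\big\langle\partial_1\G_n\cdot\sT_j(\theta+\omega s_1)\big\rangle=\langle\Theta_0[\sT_j]\rangle .
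\ee
The first equality uses permutation symmetry. The second holds because the integral of $\chi_0$ over a common translation of the times is $s_1-s_2$. The second derivatives in $\omega$ are bounded, by (\ref{eq:mom}).

Now pass from $(\omega,\X_\omega)$ to $(\omega',\X_\omega)$ and then to $(\omega',\X_{\omega'})$. The second step changes $\mathcal A$ only by $O(|\omega'-\omega|^2)$, by stationarity and (\ref{eq:lipw}). So the values on the two tori satisfy $\mathcal A'-\mathcal A=J\cdot(\omega'-\omega)+O(|\omega'-\omega|^2)$.

By (\ref{eq:mom}) and (\ref{eq:lipw}), the function $J-p(\omega)=\langle\mathsf M^\top y_p\rangle+O(\epsilon)$ has Lipschitz constant $O(\epsilon\gamma^{-4})$ in $\omega$. Hence $\omega\mapsto J$ is bi-Lipschitz on $B_\gamma$. Since $E=\omega\cdot J-\mathcal A$, we conclude that
\be
|E'-E-\omega\cdot(J'-J)|\le C|J'-J|^2,\qquad|\omega'-\omega|\le C|J'-J| .
\ee
Whitney's extension theorem (Ref.~\cite{Stein}, Ch.~VI, Theorem 4) states that functions $E$ and $\omega$ obeying these two inequalities on a compact set of $J$'s are the restrictions of a function on $\mathbb R^d$ and of its Lipschitz gradient. This function is $\mathcal H$, which proves (c).

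\section{Application: the tail action at fourth post-Newtonian order}\label{sec:pn}

In this section $c$ is the speed of light. The non-local part of the 4PN action of a non-spinning binary is \cite{DJS14}
\be
S_{\rm nl}=-\epsilon\,\mathcal C\ \mathrm{Pf}\!\int ds_1ds_2\,\frac{\dddot I_{ij}(s_1)\dddot I_{ij}(s_2)}{|s_1-s_2|},
\ee
where $\epsilon=c^{-8}$, $\mathcal C$ is a constant, $I_{ij}$ is the quadrupole moment and Pf is the Hadamard finite part. The kernel is not integrable at either small or large separation, but both problems can be removed by integration by parts.

As a distribution, $\mathrm{Pf}|\sigma|^{-1}=(|\sigma|\ln|\sigma/\sigma_0|)''$, where $\sigma_0$ is fixed by the regularization scale. Let $\zeta$ be a smooth even cutoff equal to one near $\sigma=0$. Then $\mathrm{Pf}|\sigma|^{-1}=k_1''+k_2$, where $k_1=\zeta|\sigma|\ln|\sigma/\sigma_0|$ is bounded with compact support, and $k_2$ is smooth and equals $1/|\sigma|$ at large $|\sigma|$. We move the derivatives off $k_1$ and onto $k_2$. We then replace $d^4I_{ij}/ds^4$ by the phase space function $I^{(4)}_{ij}$ obtained from the Newtonian equations of motion. This is the usual reduction of derivatives in the action, which at 4PN accuracy amounts to a change of variables \cite{DJS16}. The result is
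\be\label{eq:pn}
\G_2=-2\mathcal C\left[k_1(\sigma)\,I^{(4)}_{ij}(Q_1)I^{(4)}_{ij}(Q_2)+\frac{d^6k_2}{d\sigma^6}\,I_{ij}(Q_1)I_{ij}(Q_2)\right],\qquad\sigma=s_1-s_2 .
\ee
The second kernel equals $720|\sigma|^{-7}$ at large separation, so (\ref{eq:tail}) holds with $\alpha=6$.

We take $H_0$ to be the local part of the post-Newtonian Hamiltonian for planar relative motion, which is integrable. We restrict to a compact range of bound orbits that are neither circular nor radial, where its action-angle variables are analytic. In terms of the rescaled Delaunay actions $L,G$ and the symmetric mass ratio $\nu$ \cite{SJ},
\be
h=-\frac{1}{2L^2}+\frac{1}{c^2}\left(\frac{15-\nu}{8L^4}-\frac{3}{L^3G}\right)+O(c^{-4}),\qquad \det h''=\frac{18}{c^2L^7G^3}+O(c^{-4}).
\ee
So the frequency map is locally invertible in the weak field regime.

Now hold $H_0$ fixed and let the tail coupling $\epsilon$ be small. By Theorem \ref{th:tail}(a), all solutions of the model (\ref{eq:pn}) that stay in this range obey local Hamilton equations up to $O(\epsilon^4|\ln\epsilon|^{-6})$. By Theorem \ref{th:kam}, most of the range is filled by quasi-periodic orbits with an exact Hamiltonian $\mathcal H(J)$. For these orbits the first law $\delta E=\omega\cdot\delta J$, obtained at first order in the tail in Ref.~\cite{BLT}, holds without expansion in the tail.

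These statements concern the model action, since general relativity adds further terms beyond 4PN. We have not evaluated the thresholds on $\epsilon$, so we do not claim that they include the physical value for a given binary. Nor do we claim that the lower bound of Theorem \ref{th:tail}(b) is attained by this rotationally symmetric system.

\section{Conclusions}

We have replaced the order-by-order Hamiltonian description of non-local actions by statements about actual solutions at finite coupling. Under the inequality (\ref{eq:cond}), the non-local system is exactly a Hamiltonian system on the original phase space. With power-law tails and an integrable background, the best general accuracy of a local description is $\epsilon^{1+\alpha/2}|\ln\epsilon|^{-\alpha}$, and a Hamiltonian system attains it. With a finite second moment, analytic non-degenerate systems have an exact action-angle Hamiltonian on most of phase space.

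Two cases of physical interest remain open. The Green functions of self-force theory are singular on light cones and do not satisfy (\ref{eq:bounds}) as they stand. Also, Theorem \ref{th:kam} does not cover tails that decay as $|s|^{-3}$ or more slowly.

\appendix

\section{Relation to earlier work}\label{app:rel}

The class of actions and the iteration (\ref{eq:iter}) are taken from Blanco \cite{Blanco}. For two-point functions that are differentiable in time, an integration by parts in $s_1$ turns (\ref{eq:HO}) into the Hamiltonian $H_0+\Phi+\Psi$ of that paper, and our $\Omega$ is its symplectic form, both now evaluated on the exact flow. For $n\ge3$, our step function $\chi_s$ differs from the one used there. It vanishes when all times lie on one side of $s$, which makes the integrals converge absolutely.

Reading off a two-form and an energy from the boundary term of a non-local action is due to Llosa and Vives \cite{LV}; see also Refs.~\cite{HL,GMT}. Lemma \ref{lem} is a version of that construction with convergence conditions. The use of the Peierls bracket to invert such two-forms is discussed in Ref.~\cite{BEFK}. The closest rigorous result is that of Bakker and Scheel \cite{BS}. For convolution interactions they derive the Noether identities and prove non-degeneracy locally on center manifolds, and they note that constructing a symplectic manifold of solutions is open in general. Theorem \ref{th:exact} gives such a manifold for $n$-point interactions under (\ref{eq:cond}). It contains every solution and is not restricted to small amplitudes.

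The weighted contraction behind Theorem \ref{th:exact}(a) is the classical method of Ryabov and Driver for small delays \cite{Driver,Chicone}. Iterated order reduction for delay equations is studied in Ref.~\cite{ABHR}, and exact local generators for linear equations with weak memory in Ref.~\cite{Brandner}. What we add is that the same inequality yields a global Hamiltonian structure. We know of no earlier counterpart of the matching bounds in Theorem \ref{th:tail}.

The proof of Theorem \ref{th:kam} follows the approach to KAM theory that solves directly for the embedding of the torus \cite{SZ,LGJV}. The adapted frame, the approximate isotropy (\ref{eq:W}) and the use of the three-lines theorem are standard tools of that approach. It was extended to long-range many-body interactions in discrete chains by de la Llave \cite{Llave}; see also Ref.~\cite{AS}. Those models have a scalar configuration variable, for which the antisymmetric matrix $\mathsf W$ does not arise. The new step here is the identity (\ref{eq:key}). It identifies the obstruction for several degrees of freedom with the non-local symplectic form, and requires only two moments of the kernel.

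\section{Sharpness of the exponential decay rate}\label{app:sharp}

Let $h$ be as in section \ref{sec:lower} and take $H_0=h(p)-h(q)$ on $\mathbb R^2$, so that $\lambda=1$. Let $b=\tanh q$. Let $a$ be smooth and non-decreasing, with $a=0$ for $q\le\frac12$ and $a=1$ for $q\ge1$. For any rate $0<r<1$, take
\be
\G_2=-K(s_1-s_2)\big[a(q_1)b(q_2)+b(q_1)a(q_2)\big],\qquad K(s)=e^{-r|s|}.
\ee
The equations of motion are $\dot q=h'(p)$ and $\dot p=h'(q)+\epsilon f$, with $f$ given by (\ref{eq:f}) with $K$ in place of $K_\epsilon$. They admit the solution $q=p=0$. We show that for every small $\epsilon>0$ a second solution passes through the origin.

Let $C_0$ bound $|h'|+|f|$ over all paths, and let $T\geq1$. Let $\Sigma$ be the set of even, non-negative $C^1$ functions with $q(0)=0$, with $\dot q$ of Lipschitz constant at most $C_0$, and with $q\ge1$ for $|s|\ge T$. For large $T$ it is non-empty, convex and compact. For $q\in\Sigma$ we have $0\le f\le C_0$ everywhere and $f\ge ce^{-rT}$ on $[0,1]$, with $c$ independent of $T$.

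Solve the equations with this fixed $f$ and zero initial data. The resulting $\tilde q$ is even, and $\tilde q,\tilde p$ are non-decreasing for $s\ge0$. While $\tilde q\le1$ we have $\tilde p^2\le1+2\epsilon C_0<4$, so the equations are linear. If $\tilde q(T)<1$, then
\be
1>\tilde q(T)=\epsilon\int_0^T\sinh(T-s)f(s)\,ds\ge c\,\epsilon\,e^{-rT}\sinh(T-1).
\ee
Since $r<1$, this is false for large $T$. For such $T$, the continuous map $q\mapsto\tilde q$ sends $\Sigma$ into itself, and its fixed point is the second solution. So the threshold $\lambda$ on the decay rate in Theorem \ref{th:exact} cannot be lowered.

\end{document}
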